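\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\top}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\toP}{\xrightarrow{\ \Pb\ }}
\newcommand{\toD}{\xrightarrow{\ d\ }}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Exact Maximum Likelihood Estimation for Multivariate Diffusions\\ without a Rate Condition on the Sampling Interval}
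\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the exact maximum likelihood estimator (MLE) of a discretely observed multivariate ergodic diffusion is consistent, asymptotically normal and efficient whenever $\Delta_n\to0$ and $n\Delta_n\to\infty$. This confirms a conjecture of \citet{Nguyen}, whose theorem requires $\Delta_n$ to decay polynomially. The class of models is also much larger. The state space may have a boundary at which the volatility vanishes, the drift may grow superlinearly, the volatility may grow at different rates in different directions, and a parameter may enter both coefficients. In particular, the theorem covers the Cox--Ingersoll--Ross and Heston models, with all parameters unknown, under the strict Feller condition. That is the whole range in which their limiting Fisher information is finite. The proof uses no density expansion. It rests on a nonasymptotic bound for all moments of the exact score, derived from local gradient estimates for the two Kolmogorov equations. We also obtain local asymptotic normality, chi-square limits for likelihood-ratio statistics, a Bernstein--von Mises theorem and, under further conditions, convergence of moments.
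\end{abstract}

\section{Introduction}

The likelihood of a diffusion observed at times $0,\Delta_n,\dots,n\Delta_n$ is a product of transition densities that can seldom be written down. Applied work therefore maximizes an approximation, and the approximation is justified by its closeness to the exact MLE \citep{AS,ChangChen,Li,YCW}. This presupposes that the exact MLE itself behaves well. For multivariate models, \citet{Li} and \citet{YCW} left that question open.

\citet{Nguyen} recently answered it for an important class of models. His Theorems~1 and~6 show that the exact MLE is asymptotically normal and efficient, with rate $\sqrt{n\Delta_n}$ for drift parameters and $\sqrt n$ for diffusion parameters, under four restrictions:
\begin{enumerate}[label=(\roman*),nosep]
\item $\Delta_n\le Cn^{-a}$ for some $a>0$;
\item the volatility is uniformly elliptic on $\R^m$, and is either bounded or comparable to $1+|x|$ in every direction;
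\item the drift is globally Lipschitz;
\item no parameter enters both the drift and the volatility.
\end{enumerate}
His proof replaces the transition density by an expansion of fixed order, whose errors must be summable over $n$ observations, and this forces (i). He conjectures in his Remark~2 that (i) is unnecessary, and he names square-root models as the most important open case. We remove all four restrictions.

\paragraph{Setting.}
The only conditions on the sampling scheme are $\Delta_n\to0$ and $n\Delta_n\to\infty$, so that $\Delta_n=1/\log n$ is allowed. The process lives in an open set, and is elliptic and smooth inside it. Near each point $x$ the coefficients must be regular on some scale $\rho(x)$, which may shrink to zero at the boundary or at infinity. The global assumptions are moment conditions on $\rho^{-2}$ and on one further weight. The initial law is arbitrary. Only the coordinates that enter the coefficients have to be ergodic, which admits the log-price in a stochastic volatility model.

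\paragraph{The main idea.}
We differentiate the transition semigroup in the parameter by Duhamel's formula. An integration by parts turns a change of the diffusion matrix into a change of the drift, at the cost of the spatial gradient of the log-density. That gradient obeys a purely local estimate. The local contributions add up to a bound in terms of $\int_0^\Delta\rho(X_s)^{-2}ds$, and we never need exponential moments or Gaussian lower bounds. The outcome is a bound on the moments of the score at $\theta$ under the law with the same parameter $\theta$. This is enough, because the log-likelihood ratio lies below a $q$th root of the likelihood ratio, and the $q$th moment of the derivative of that root is exactly such a moment.

\paragraph{Contributions.}
\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item \emph{The exact MLE without a rate condition} (Theorem~\ref{thm:mle}). The log-likelihood has a quadratic upper bound on the whole parameter set and a uniform quadratic expansion near the true value. Hence the exact MLE is consistent, asymptotically normal and efficient. In the models of \citet{Nguyen} this proves his conjecture.
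\item \emph{Degenerate and non-Lipschitz models} (Proposition~\ref{prop:crit} and Corollary~\ref{cor:models}). The assumptions hold under polynomial growth conditions, for the Chan--Karolyi--Longstaff--Sanders (CKLS) model with unknown elasticity in $(\frac12,1)$, and for the Cox--Ingersoll--Ross (CIR) and Heston models under the strict Feller condition.
\item \emph{Inference and moments} (Corollary~\ref{cor:inf} and Theorem~\ref{thm:mom}). We justify Wald, likelihood-ratio and Bayesian procedures based on the exact likelihood, and we remove (i) from the moment convergence theorem of \citet{Nguyen}.
\item \emph{Bounds on the exact score} (Propositions~\ref{prop:score} and~\ref{prop:limit}). These hold for a single transition and do not use ergodicity.
\end{enumerate}

\paragraph{Related literature.}
\citet{Gobet} proves local asymptotic normality (LAN) without a rate condition, for uniformly elliptic models with Lipschitz coefficients. He represents the score by Malliavin calculus, a method developed further by \citet{FO}, and he needs less smoothness than we do. For the drift parameters of the CIR model with known volatility, \citet{BKT} prove LAN when the Feller index exceeds $(11+\sqrt{89})/2$, and \citet{Ning} lowers the threshold to $1$. \citet{NS} treat the drift parameters of the CKLS model with known scale and elasticity, and construct an explicit efficient estimator. These LAN theorems do not describe the exact MLE. Our LAN statement covers both models with the volatility parameters unknown, but it gives neither the bounds on information loss in the last two papers nor the uniformity in the base point of \citet{NS}. Other efficient estimators are studied by \citet{Kessler}, \citet{UY} and \citet{Sorensen}, and by \citet{CHM} for the stationary CIR model with Feller index above $5$.

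Several of our tools have a history. Roots of the likelihood ratio, and moments of the score under its own parameter, are central to \citet{IH}. Rates for the MLE through Hellinger distances go back to Le Cam; see \citet{vdG} and \citet{BM}. \citet{Yoshida} and \citet{Nguyen} control suprema over the parameter by Sobolev embedding. \citet{Wang} differentiates a transition density in the drift by Duhamel's formula, and \citet{Nguyen} mentions differentiating a Duhamel representation as a route that he does not take. \citet{BRS} compare diffusions with different diffusion matrices through a drift built from the gradient of the log-density, and \citet{RW} split the time interval to handle the resulting singularity at time zero. Lemma~\ref{lem:bern} is a Bernstein-type estimate in the spirit of \citet{Hamilton} and \citet{SZ}. The new step is to combine these ideas into a score bound that needs only local regularity and is precise enough to reach the Feller threshold.

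Section~\ref{sec:setup} introduces the model and Section~\ref{sec:ass} the assumptions. Section~\ref{sec:main} contains the results, and Section~\ref{sec:concl} lists what remains open. All proofs are in the appendices.

\section{The model and the estimator}\label{sec:setup}

\paragraph{Model and notation.}
Let $E=E_1\times\R^{m_2}\subset\R^m$, where $E_1\subset\R^{m-m_2}$ is open and connected. Consider
\begin{equation}\label{eq:sde}
dX_t=\mu(X_t;\theta)\,dt+\sigma(X_t;\beta)\,dW_t,\qquad \nu=\sigma\sigma^\T,\qquad \theta=(\alpha,\beta)\in\Theta\subset\R^d,
\end{equation}
with $W$ an $m$-dimensional Brownian motion. The vector $\beta$ collects all parameters that enter $\sigma$, and it may enter $\mu$ as well. Either block of $\theta$ may be empty. The coefficients depend on $x$ only through its $E_1$-component, so the $E_1$-component $\xi_t$ of $X_t$ is itself a diffusion. In most examples $m_2=0$ and $\xi=X$. We regard functions on $E_1$ as functions on $E$, and ``locally uniformly in $x$'' means uniformly when the $E_1$-component ranges over a compact set.

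We write $L_\theta=\frac12\nu:\nabla^2+\mu\cdot\nabla$ for the generator, $P^\theta_t$ for the semigroup and $p_t(y|x;\theta)$ for the transition density, which is smooth and positive in $(t,y)$ (Appendix~\ref{app:prelim}). The data are $X_i=X_{i\Delta_n}$, $0\le i\le n$, with $\Delta_n\le1$. They are generated under $\theta_0$, from an initial law that does not depend on the parameter. Let $\cF_i$ be the $\sigma$-field of the path up to time $i\Delta_n$. The $N(0,\Sigma)$ density is $\phi(\cdot;\Sigma)$, and $\jb x=(1+|x|^2)^{1/2}$.

\paragraph{The estimator.}
The exact log-likelihood is $\ell_n(\theta)=\sum_{i=1}^n\log p_{\Delta_n}(X_i|X_{i-1};\theta)$. It is continuous on the compact set $\Theta$ by Proposition~\ref{prop:score}, so it has a measurable maximizer. More generally, $\hat\theta_n$ denotes any measurable $\Theta$-valued statistic with $\ell_n(\hat\theta_n)\ge\sup_\Theta\ell_n-o_\Pb(1)$.

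\paragraph{Exact and Gaussian scores.}
Let $N_\Delta$ be the diagonal matrix with entries $\sqrt\Delta$ in the $\alpha$-block and $1$ in the $\beta$-block, and let $D_n=\sqrt n\,N_{\Delta_n}$. The normalized exact score and its sum are
\[
s_\Delta(y|x;\theta)=N_\Delta^{-1}\partial_\theta\log p_\Delta(y|x;\theta),\qquad
S_n=n^{-1/2}\sum_{i=1}^ns_{\Delta_n}(X_i|X_{i-1};\theta_0).
\]
The Gaussian counterpart $s^0(z;x,\theta)$ of $s_\Delta$ has components
\[
s^0_{\alpha_j}=(\partial_{\alpha_j}\mu)^\T\nu^{-1}z,\qquad
s^0_{\beta_j}=\tfrac12\big[z^\T\nu^{-1}(\partial_{\beta_j}\nu)\nu^{-1}z-\tr(\nu^{-1}\partial_{\beta_j}\nu)\big].
\]
Its covariance under $N(0,\nu(x;\beta))$ is $I(x;\theta)=\diag(I_\alpha,I_\beta)$, where $I_\alpha=(\partial_\alpha\mu)^\T\nu^{-1}\partial_\alpha\mu$ and $(I_\beta)_{jk}=\frac12\tr(\nu^{-1}\partial_{\beta_j}\nu\,\nu^{-1}\partial_{\beta_k}\nu)$.

\section{Assumptions}\label{sec:ass}

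Assumptions~\ref{A:smooth}--\ref{A:clock} concern one transition and are imposed for every $\theta$. Assumptions~\ref{A:erg} and~\ref{A:id} concern the long run under $\theta_0$. Section~\ref{sec:models} gives conditions on the coefficients that imply them.

\begin{assumption}[parameters and smoothness]\label{A:smooth}
$\Theta$ is the closure of a bounded open convex set that contains $\theta_0$. The coefficients are $C^\infty$ on $E\times\Theta$, and $\sigma$ is invertible. For every $\theta\in\Theta$ and every starting point, the solution of \eqref{eq:sde} stays in $E$ for all time.
\end{assumption}

\begin{assumption}[local scale]\label{A:scale}
There are continuous functions $\rho:E_1\to(0,1]$ and $\kappa:E_1\to[1,\infty)$ and a constant $C_0$ with the following properties. For $x\in E$ and $\theta\in\Theta$, put $\sigma=\sigma(x;\beta)$ and define the chart $\psi(w)=x+\rho(x)\sigma w$ on the closed unit ball $B\subset\R^m$.
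\begin{enumerate}[label=(\alph*),nosep]
\item $\psi(B)\subset E$, and $C_0^{-1}\le\rho(\psi(w))/\rho(x)\le C_0$ on $B$.
\item The functions $\tilde\nu(w)=\sigma^{-1}\nu(\psi(w);\beta)\sigma^{-\T}$ and $\tilde\mu(w)=\rho(x)\sigma^{-1}\mu(\psi(w);\theta)$ satisfy $\tilde\nu\ge C_0^{-1}\mathrm{Id}$ and $\|\tilde\nu\|_{C^3(B)}+\|\tilde\mu\|_{C^2(B)}\le C_0$.
\item If a dot denotes the derivative in any one parameter, evaluated at $(x;\theta')$ for any $\theta'\in\Theta$, then
\[
|\sigma^{-1}\dot\nu\,\sigma^{-\T}|+\rho(x)|\sigma^{-1}\dv\dot\nu|+\rho(x)|\sigma^{-1}\dot\mu|\le\kappa(x),\qquad(\dv\dot\nu)_i=\textstyle\sum_l\partial_l\dot\nu_{li}.
\]
\end{enumerate}
\end{assumption}

Thus, for a time $\rho(x)^2$ after leaving $x$, the process looks like a uniformly elliptic diffusion with bounded coefficients. This extends the rescaling in Section~4.6 of \citet{Nguyen}, which corresponds to constant $\rho$. The content lies in the next two assumptions, which limit how small $\rho$ and how large $\kappa$ can be along the path.

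\begin{assumption}[short-time moments]\label{A:clock}
Let $A_t=\int_0^t\rho(X_s)^{-2}ds$. There are continuous $G,K:E_1\to[1,\infty)$ such that, for all $k\ge1$, $t\le1$, $x\in E$ and $\theta\in\Theta$,
\[
\|A_t\|_k\le C_k\,t\,G(x),\qquad\big\|\sup\nolimits_{s\le1}\kappa(X_s)\big\|_k\le C_kK(x).
\]
Here $\|\cdot\|_k$ is the $L^k$ norm for the process started at $x$ under $\theta$. We put $F=K^2G$.
\end{assumption}

\begin{assumption}[ergodicity]\label{A:erg}
Under $\theta_0$, the process $\xi$ has an invariant probability $\pi$, and $\pi(F)<\infty$.
\end{assumption}

Only the first moment of $F$ is required. Propositions~\ref{prop:score} and~\ref{prop:limit} below imply $|I(x;\theta)|\le CF(x)$, so the information matrix $\Gamma=\pi(I(\cdot;\theta_0))$ is finite.

\begin{assumption}[identifiability]\label{A:id}
(a) $\nu(\cdot;\beta)=\nu(\cdot;\beta_0)$ $\pi$-a.e.\ implies $\beta=\beta_0$. (b) $\mu(\cdot;\alpha,\beta_0)=\mu(\cdot;\theta_0)$ $\pi$-a.e.\ implies $\alpha=\alpha_0$. (c) $\Gamma$ is positive definite.
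\end{assumption}

\section{Main results}\label{sec:main}

We begin with the two facts about a single transition on which the theory rests. We then state the main theorem and its consequences, and finally verify the assumptions in concrete models.

\subsection{Bounds on the exact score}

\begin{proposition}[moments of the score]\label{prop:score}
Let Assumptions~\ref{A:smooth}--\ref{A:clock} hold, and let $\Delta\in(0,1]$ and $x,y\in E$. The map $\theta\mapsto p_\Delta(y|x;\theta)$ is Lipschitz on $\Theta$ and differentiable in its interior. At interior points the score has mean zero, and for every $k\ge1$,
\[
\|\partial_\alpha\log p_\Delta(X_\Delta|x;\theta)\|_k\le C_kK(x)\sqrt{\Delta G(x)},\qquad
\|\partial_\beta\log p_\Delta(X_\Delta|x;\theta)\|_k\le C_kK(x)\sqrt{1+\Delta G(x)},
\]
with $C_k$ independent of $(\Delta,x,\theta)$. In particular, $\|s_\Delta(X_\Delta|x;\theta)\|_k\le C_kF(x)^{1/2}$.
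\end{proposition}

No relation between $\Delta$ and $\rho(x)$ is assumed. The bound therefore applies to transitions that start so close to the boundary that they are far from Gaussian. When $\Delta_n$ decays slowly, the sample may contain many of these.

To describe the remaining transitions, put $\eps=\sqrt\Delta$, $\bar p_\Delta(z)=\eps^mp_\Delta(x+\eps z|x;\theta)$ and $\bar s_\Delta(z)=s_\Delta(x+\eps z|x;\theta)$. Both are set to zero when $x+\eps z\notin E$.

\begin{proposition}[small-time limit of the score]\label{prop:limit}
Let Assumptions~\ref{A:smooth}--\ref{A:clock} hold, let $q\ge1$, and write $\phi=\phi(\cdot;\nu(x;\beta))$. As $\Delta\to0$,
\[
\|\bar p_\Delta-\phi\|_{L^1(\R^m)}+\big\|\bar s_\Delta\,\bar p_\Delta^{\,1/q}-s^0(\cdot;x,\theta)\,\phi^{1/q}\big\|_{L^q(\R^m)}\to0,
\]
locally uniformly in $x$ and uniformly over $\theta$ in the interior of $\Theta$.
\end{proposition}

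We need no rate in this limit, which is why no rate condition on $\Delta_n$ appears below.

\subsection{The exact MLE}

\begin{theorem}[exact MLE]\label{thm:mle}
Let Assumptions~\ref{A:smooth}--\ref{A:id} hold, and let $\Delta_n\to0$ and $n\Delta_n\to\infty$. Then, for every initial law:
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item there is $c>0$ such that $\displaystyle\sup_{\theta\in\Theta}\big\{\ell_n(\theta)-\ell_n(\theta_0)+c\,|D_n(\theta-\theta_0)|^2\big\}=O_\Pb(1)$;
\item $S_n\toD N(0,\Gamma)$, and for every $R<\infty$,
\[
\sup_{|u|\le R}\big|\ell_n(\theta_0+D_n^{-1}u)-\ell_n(\theta_0)-u^\T S_n+\tfrac12u^\T\Gamma u\big|\toP0;
\]
\item $\hat\theta_n\toP\theta_0$, and $D_n(\hat\theta_n-\theta_0)=\Gamma^{-1}S_n+o_\Pb(1)\toD N(0,\Gamma^{-1})$.
\end{enumerate}
\end{theorem}

Part (b) contains LAN. By (c), the MLE is asymptotically linear in the central sequence, so it is regular and attains the bound of the convolution theorem \citep{LY}. Part (a) gives consistency and both rates at once, with no need to treat $\beta$ before $\alpha$. A parameter that enters both coefficients is estimated at rate $\sqrt n$, and its presence in the drift adds nothing to $\Gamma$.

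\begin{corollary}[inference]\label{cor:inf}
Under the assumptions of Theorem~\ref{thm:mle}:
\begin{enumerate}[label=(\alph*),nosep]
\item $n^{-1}\sum_iI(X_{i-1};\hat\theta_n)\toP\Gamma$.
\item If $H$ is an affine subspace of codimension $r$ that contains $\theta_0$, then $2(\sup_\Theta\ell_n-\sup_{\Theta\cap H}\ell_n)\toD\chi^2_r$.
\item Let the prior on $\Theta$ have a bounded density that is continuous and positive at $\theta_0$, and let $\Pi_n$ be the posterior density of $D_n(\theta-\theta_0)$. For every $k\ge0$,
\[
\int(1+|u|^k)\,\big|\Pi_n(u)-\phi(u-\Gamma^{-1}S_n;\Gamma^{-1})\big|\,du\toP0 .
\]
In particular, the posterior mean is efficient.
\end{enumerate}
\end{corollary}

The hypothesis in (b) may mix the two blocks, although they are estimated at different rates.

\subsection{Moment convergence}

\begin{theorem}[moment convergence]\label{thm:mom}
In addition to the assumptions of Theorem~\ref{thm:mle}, suppose that $n\Delta_n\ge cn^{a}$ for some $a,c>0$, and that, for all $k\ge1$ and $g\in C_c^\infty(E_1)$,
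\[
\sup_{t\ge0}\E F(X_t)^k<\infty,\qquad
\sup_{T\ge1}T^{k/2}\,\E\Big|\frac1T\int_0^Tg(\xi_t)\,dt-\pi(g)\Big|^k<\infty .
\]
If $\hat\theta_n$ is an exact maximizer, then $\E f(D_n(\hat\theta_n-\theta_0))\to\int f(u)\phi(u;\Gamma^{-1})\,du$ for every continuous $f$ of polynomial growth.
\end{theorem}

These conditions hold under those of Theorem~5(a) of \citet{Nguyen}, with his upper bound $\Delta_n\le Cn^{-a}$ replaced by $\Delta_n\to0$.

\subsection{Models covered}\label{sec:models}

Call $V\in C^2(E_1)$ a \emph{Lyapunov function} if $V\ge1$ and its sublevel sets are compact. In the next proposition, the smoothness and invertibility in Assumption~\ref{A:smooth} are taken for granted, and all bounds are uniform in $\theta\in\Theta$.

\begin{proposition}[sufficient conditions]\label{prop:crit}
The process does not explode, and Assumptions~\ref{A:scale} and~\ref{A:clock} hold, in each of the following cases.
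\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item For a Lyapunov function $V$ and some $N\ge2$, we have $L_\theta V^k\le C_kV^k$ for all integers $k\ge1$, and
\[
|\nabla V|+|\nu^{-1}|+\sum_{|a|\le3,\,|b|\le1}\big(|\partial_x^a\partial_\theta^b\mu|+|\partial_x^a\partial_\theta^b\nu|\big)\le CV^N .
\]
Here $F=V^{10N}$.
\item $E=\R^m$, $\nu\ge c\jb x^2\mathrm{Id}$, and $|\partial_x^a\partial_\theta^b\mu|+|\partial_x^a\partial_\theta^b\sigma|\le C\jb x^{1-|a|}$ for $|a|\le3$, $|b|\le1$. Here $F$ is constant.
\item Assumption~\ref{A:scale} holds with constant $\kappa$, and a Lyapunov function satisfies $L_\theta V\le C-c\rho^{-2}$ and $|\sigma^\T\nabla V|\le C/\rho$. Here $F=V/\rho^2$.
\end{enumerate}
\end{proposition}

Case (a) is the easiest to check. Case (c) loses less, and it is the one needed for square-root models.

\begin{corollary}[examples]\label{cor:models}
Let $\Theta$ be as in Assumption~\ref{A:smooth}. Assumptions~\ref{A:smooth}--\ref{A:id}, and hence Theorem~\ref{thm:mle} and Corollary~\ref{cor:inf}, hold for the following models.
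\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item Every model in Theorem~1 or Theorem~6 of \citet{Nguyen}.
\item Smooth models on $\R^m$ that satisfy Assumption~\ref{A:id} and the following conditions. Uniformly in $\theta$, the matrix $\nu^{-1}$ and the derivatives in Proposition~\ref{prop:crit}(a) grow at most polynomially, $x\cdot\mu\le C\jb x^2$ and $\tr\nu\le C\jb x^2$. At $\theta_0$, $x\cdot\mu\le C-c\jb x^2$ and $\tr\nu=o(\jb x^2)$.
\item The CKLS model $dX_t=(a-bX_t)dt+sX_t^\gamma dW_t$, with $\alpha=(a,b)$, $\beta=(s,\gamma)$ and $\Theta\subset\{a,b,s>0,\ \frac12<\gamma<1\}$.
\item The Heston model
\[
d\xi_t=(a-b\xi_t)dt+s\sqrt{\xi_t}\,dW^1_t,\qquad
dY_t=(c_1-c_2\xi_t)dt+\sqrt{\xi_t}\,\big(\varrho\,dW^1_t+\sqrt{1-\varrho^2}\,dW^2_t\big),
\]
with both coordinates observed, $\alpha=(a,b,c_1,c_2)$, $\beta=(s,\varrho)$ and $\Theta\subset\{2a>s^2,\ b,s>0,\ |\varrho|<1\}$; and the CIR model given by the first equation alone.
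\end{enumerate}
In case (a), $S_n$ differs by $o_\Pb(1)$ from the normalized martingale part of the Euler score.
\end{corollary}

Part (a) proves the conjecture of \citet{Nguyen}. The conjecture concerns part (b) of his Theorem~1, since his part (a) is phrased in terms of the decay exponent and the hypothesis of his part (c) already implies polynomial decay.

Part (b) allows, for instance, the double-well drift $\mu_j=\alpha_1x_j-\alpha_2x_j^3$, $\alpha_2>0$, together with $\sigma=\diag(s_j\jb{x_j}^{\gamma_j})$ and unknown exponents $\gamma_j\in(0,1)$. In part (d), the Feller condition cannot be relaxed at $\theta_0$. The information for $a$ is a positive multiple of $\pi(1/\xi)$, and this is infinite when $2a\le s^2$.

\section{Conclusion}\label{sec:concl}

For locally elliptic ergodic diffusions that satisfy Assumptions~\ref{A:smooth}--\ref{A:id}, the exact MLE is efficient under $\Delta_n\to0$ and $n\Delta_n\to\infty$ alone. The class includes the standard square-root models throughout their range of finite information.

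Some questions are not settled here. We do not treat hypoelliptic or partially observed systems, attainable boundaries, or noncompact parameter sets. Theorem~\ref{thm:mom} still needs a polynomially growing time span, and it does not apply to the CIR and Heston models, where $F$ has only finitely many stationary moments. Finally, we do not study how accurate an approximate likelihood must be near a degenerate boundary in order to inherit these results.

\appendix

\section{Preliminary lemmas}\label{app:prelim}

Constants $C$ may change from line to line. They depend on the constants in the assumptions and on the exponents in use, but not on $n$, $\Delta$, $x$ or $\theta$ unless we say so.

We use the following classical facts about operators with smooth, locally elliptic coefficients.
\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=2pt]
\item The density $p_t(y|x;\theta)$ is smooth and positive in $(t,y)\in(0,\infty)\times E$, and solves $\partial_tp=L_\theta^*p$. For $f\in C_c^\infty(E)$, the function $P^\theta_tf$ is smooth for $t>0$, and $\partial_tP_t^\theta f=L_\theta P_t^\theta f=P_t^\theta L_\theta f$. These follow from hypoellipticity, Dynkin's formula and the strong maximum principle; see \citet{IK}.
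\item Let $v$ solve a uniformly parabolic equation with source $g$ on $Q=[-1,0]\times B$, and let $Q'=[-\frac14,0]\times\frac12B$. Each derivative of $v$ is bounded on $Q'$ by $C(\|v\|_{L^1(Q)}+\|g\|_{C^l(Q)})$ for some $l$, where $C$ depends on the ellipticity and on finitely many derivatives of the coefficients. If $g=0$ and $v\ge0$, then $\sup_{Q'}v\le C\int_Qv$, where $C$ depends only on the ellipticity and on bounds for the coefficients \citep[Chs.~IV and~VII]{Lieberman}.
\end{enumerate}

The first lemma says that a positive solution has a small gradient wherever it is small.

\begin{lemma}[local gradient estimate]\label{lem:bern}
Let $v$ be smooth on $Q$, with $0<v\le M$ and $\partial_\tau v=\frac12a:\nabla^2v+b\cdot\nabla v+cv$. Suppose that $a\ge\lambda\,\mathrm{Id}$, and that $a,b,c$ and their first spatial derivatives are bounded by $1/\lambda$. For $\eta\in(0,\frac12]$,
\[
|\nabla v(0,0)|\le C(m,\lambda,\eta)\,v(0,0)^{1-\eta}M^\eta .
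\]
\end{lemma}

\begin{proof}
Take $M=1$. Put $g=v^\eta\le1$, $\omega=|\nabla g|^2$, $\gamma=(1-\eta)/(2\eta)$ and $\cP=\partial_\tau-\frac12a:\nabla^2-b\cdot\nabla$. It suffices to bound $\omega(0,0)$. We have $\cP g=\gamma\,\nabla g\cdot a\nabla g/g+\eta cg$. Differentiate this identity, and use $\cP\omega=\sum_k(2\partial_kg\,\cP\partial_kg-\nabla\partial_kg\cdot a\nabla\partial_kg)$. This gives
\[
\cP\omega\le-\lambda|\nabla^2g|^2+C\omega^{1/2}|\nabla^2g|+C(1+\omega)+\frac{C\omega^{3/2}}g+\frac{2\gamma\,\nabla g\cdot a\nabla\omega}g-\frac{2\gamma\lambda\,\omega^2}{g^2}.
\]
By Young's inequality,
\[
\cP\omega\le C(1+\omega)+2\gamma\,\nabla g\cdot a\nabla\omega/g-\gamma\lambda\,\omega^2/g^2 .
\]
Fix a smooth $\zeta:Q\to[0,1]$ that vanishes on the parabolic boundary and has $\zeta(0,0)=1$. At a positive maximum of $\zeta^2\omega$ we have $\nabla\omega=-2\omega\nabla\zeta/\zeta$ and $\cP(\zeta^2\omega)\ge0$. Hence, at that point,
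\[
0\le C(1+\omega)+C\zeta\omega^{3/2}/g-\gamma\lambda\,\zeta^2\omega^2/g^2\le C(1+\omega)-\tfrac12\gamma\lambda\,\zeta^2\omega^2/g^2 .
\]
Multiply by $\zeta^2$ and use $g\le1$ to get $(\zeta^2\omega)^2\le C(1+\zeta^2\omega)$. The maximum is therefore at most $C$.
\end{proof}

We apply this to both Kolmogorov equations. The parameter is fixed and omitted.

\begin{lemma}[backward and forward gradients]\label{lem:grad}
Let Assumptions~\ref{A:smooth}--\ref{A:clock} hold, and let $t\in(0,1]$.
\begin{enumerate}[label=(\alph*),nosep]
\item For $f\in C_c^\infty(E)$ with $0\le f\le1$ and for $\eta\in(0,\frac12]$,
$|\sigma^\T\nabla P_tf|\le C_\eta(\rho^{-1}+t^{-1/2})(P_tf)^{1-\eta}$ on $E$.
\item For $X_0=x$ and $k\ge1$, with the gradient taken in the forward variable,
\[
\Big\|\int_{t/2}^t\big|\sigma(X_s)^\T\nabla\log p_s(X_s|x)\big|^2ds\Big\|_k\le C_k\big(1+tG(x)\big).
\]
\end{enumerate}
\end{lemma}

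\begin{proof}
Let $r=r(s,y)=\min\{\rho(y),\sqrt s/2\}$, and let $Q(s,y)$ be the image of $Q$ under $(\tau,w)\mapsto(s+r^2\tau,\,y+r\sigma(y)w)$. In the variables $(\tau,w)$, the diffusion matrix is $\tilde\nu(\delta w)$ and the drift is $\delta\tilde\mu(\delta w)$, with $\delta=r/\rho(y)\le1$. By Assumption~\ref{A:scale}(b), both Kolmogorov equations then have the form in Lemma~\ref{lem:bern}, with one constant $\lambda$. Part (a) follows with $M=1$.

For (b), write $p(s,y)=p_s(y|x)$ and $R=r\,|\sigma^\T\nabla\log p|$. Apply Lemma~\ref{lem:bern} on $Q'$ with $\eta=1/(4k)$, and bound the supremum by (F2). We obtain
\[
R(s,y)^{4k}\,p(s,y)\le\frac C{|Q(s,y)|}\int_{Q(s,y)}p .
\]
Suppose that $(s',y')\in Q(s,y)$. Then $s'\in[\frac34s,s]$. By Assumption~\ref{A:scale}(a,b), $\rho(y')$ is comparable to $\rho(y)$, and $\nu(y')$ is comparable to $\nu(y)$ as a quadratic form. So $r'=r(s',y')$ is comparable to $r(s,y)$, and $|Q(s',y')|$ is comparable to $|Q(s,y)|$. Moreover, $(s,y)$ lies in the set $\{|s-s'|\le Cr'^2,\ |\sigma(y')^{-1}(y-y')|\le Cr'\}$, whose volume is at most $C|Q(s',y')|$. Fubini's theorem and $r^{-2}\le\rho^{-2}+4/s$ now give
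\[
\E\int_{t/2}^t(r^{-2}R^{4k})(s,X_s)\,ds\le C\int_{t/4}^t\int_Er^{-2}p\,dy\,ds\le C(1+\E A_t)\le C(1+tG).
\]
Let $Z=\int_{t/2}^tr(s,X_s)^{-2}ds$, so that $Z\le A_t+4\log2$. By H\"older's inequality in time and the Cauchy--Schwarz inequality,
\[
\E\Big(\int_{t/2}^tr^{-2}R^2\,ds\Big)^k\le\E\Big[Z^{k-1/2}\Big(\int_{t/2}^tr^{-2}R^{4k}ds\Big)^{1/2}\Big]\le C(1+tG)^{k-1/2}(1+tG)^{1/2}.\qedhere
\]
\end{proof}

The other two lemmas are probabilistic.

\begin{lemma}[ergodic averages]\label{lem:erg}
Let Assumptions~\ref{A:smooth} and~\ref{A:erg} hold, let $\Delta_n\to0$ and $n\Delta_n\to\infty$, and let $g$ be continuous and $\pi$-integrable on $E_1$. For every initial law:
\begin{enumerate}[label=(\alph*),nosep]
\item $n^{-1}\sum_ig(X_{i-1})\toP\pi(g)$;
\item if $|g_n|\le g$ and $g_n\to0$ locally uniformly, then $n^{-1}\sum_ig_n(X_{i-1})\toP0$;
\item $n^{-1}\max_i|g(X_{i-1})|\toP0$.
\end{enumerate}
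\end{lemma}

\begin{proof}
By (F1), the transition probabilities of $\xi$ are mutually equivalent. Doob's theorem then shows that the law of $\xi_t$ converges to $\pi$ in total variation, from every initial law \citep{KS}. In particular, the stationary process is ergodic.

For the stationary process, the average in (a) differs in $L^1$ from the time average over $[0,n\Delta_n]$ by at most $\sup_{s\le\Delta_n}\E|g(\xi_s)-g(\xi_0)|$. This tends to zero by continuity and uniform integrability, so (a) follows from the ergodic theorem. For another initial law and $\delta>0$, choose $t_0$ such that the law of $\xi_t$ is within $\delta$ of $\pi$ for all $t\ge t_0$. The observations after $t_0$ are then within $\delta$ of stationary ones in total variation. The earlier ones contribute at most $n^{-1}(t_0/\Delta_n+1)\sup_{t\le t_0}|g(\xi_t)|$, which tends to zero. This proves (a).

For (b), apply (a) to $(1-\chi)g$, where $\chi$ is a compactly supported continuous cutoff that increases to one. For (c), bound $n^{-1}\max_i|g(X_{i-1})|$ by $b/n+n^{-1}\sum_i(|g(X_{i-1})|-b)_+$, and let $b\to\infty$ after $n$.
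\end{proof}

\begin{lemma}[maximal inequality]\label{lem:max}
Let $q>\max(d,2)$, and let $\cC\subset\{|u|\le R\}\subset\R^d$ be a compact convex set with nonempty interior that contains $0$. A Lipschitz function $g$ on $\cC$ with $g(0)=0$ satisfies
\begin{equation}\label{eq:morrey}
\sup_\cC|g|\le CR\,\Big(\frac1{|\cC|}\int_\cC|\nabla g|^q\,du\Big)^{1/q}.
\end{equation}
Let $g_i$ be $\cF_i$-measurable random functions of this kind. Suppose that $\E[|\nabla g_i(u)|^q\,|\,\cF_{i-1}]\le v_i^{q/2}$ for almost every $u$, with $v_i$ $\cF_{i-1}$-measurable. Then $\E[\sup_\cC|g_i|^q\,|\,\cF_{i-1}]\le CR^qv_i^{q/2}$, and for every $b>0$,
\begin{equation}\label{eq:max}
\E\Big[\sup_\cC\Big|\sum_{i=1}^n\big(g_i-\E[g_i|\cF_{i-1}]\big)\Big|^2\,\mathbf 1\Big\{\sum_{i=1}^nv_i\le b\Big\}\Big]\le CR^2b .
\end{equation}
The constants depend only on $d$ and $q$, and not on the shape of $\cC$.
\end{lemma}

\begin{proof}
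Write $\|\nabla g\|$ for the normalized $L^q$ norm in \eqref{eq:morrey}. For $u\in\cC$, the set $u+t(\cC-u)$ lies in $\cC$ and has volume $t^d|\cC|$. Hence
\[
\Big|g(u)-\frac1{|\cC|}\int_\cC g\Big|\le2R\int_0^1\frac1{|\cC|}\int_\cC|\nabla g(u+t(w-u))|\,dw\,dt\le2R\,\|\nabla g\|\int_0^1t^{-d/q}dt .
\]
Using this at $u$ and at $0$ gives \eqref{eq:morrey}, and the conditional bound follows. By \eqref{eq:morrey}, evaluation at a point is continuous for the norm $\|\nabla g\|$, so it commutes with conditional expectation. Martingale differences $d_i$ with values in $L^q$, $q\ge2$, satisfy $\E\|\sum d_i\|^2\le C\sum\E\|d_i\|^2$ \citep{Pinelis}. Apply this to $d_i=\mathbf 1\{v_1+\dots+v_i\le b\}\nabla(g_i-\E[g_i|\cF_{i-1}])$. Since $\E[\|d_i\|^2|\cF_{i-1}]\le4v_i\mathbf 1\{v_1+\dots+v_i\le b\}$, we obtain \eqref{eq:max}.
\end{proof}

\section{Proof of Proposition~\ref{prop:score}}\label{app:score}

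We first bound the derivative of $P^\theta_\Delta f(x)$ for test functions $f$, and then pass to the density. Fix $x$, $\Delta\le1$ and $f\in C_c^\infty(E)$. Write $f_t=P_t^\theta f$, $G=G(x)$ and $K=K(x)$. Expectations refer to the process started at $x$ under $\theta$.

\paragraph{Step 1: Duhamel's formula.}
We claim that, uniformly in $t>0$ and $\theta\in\Theta$,
\begin{equation}\label{eq:apriori}
\rho\,|\sigma^\T\nabla f_t|+\rho^2|\sigma^\T\nabla^2f_t\,\sigma|\le C_f\quad\text{on }E .
\end{equation}
By (F1), $L_\theta^jf_t=P_t^\theta L_\theta^jf$ is bounded for $j=0,1,2$. Work in a chart $\psi$, and let $\tilde L=\frac12\tilde\nu:\nabla^2+\tilde\mu\cdot\nabla$ and $v=f_t\circ\psi$. Since $\rho\le1$, the functions $v$, $\tilde Lv$ and $\tilde L^2v$ are bounded by $C_f$. The interior $W^{2,p}$ estimate bounds $\tilde Lv$ in $C^1(\frac12B)$. The Schauder estimate then bounds $v$ in $C^{2,1/2}(\frac14B)$ \citep[Thms.~9.11 and~6.2]{GT}. This proves \eqref{eq:apriori}.

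Let $f'_t=P_t^{\theta'}f$. By \eqref{eq:apriori} at $\theta'$ and Assumption~\ref{A:scale}(c) with $\sigma=\sigma(\cdot;\beta')$,
\[
|(L_{\theta'}-L_\theta)f'_t|\le C_f\,|\theta'-\theta|\,\kappa\rho^{-2}.
\]
By Assumption~\ref{A:clock}, $\E\int_0^1(\kappa\rho^{-2})(X_s)\,ds<\infty$. Also $f'_t$ is bounded and tends uniformly to $f$ as $t\to0$. It\^o's formula for $f'_{\Delta-s}(X_s)$, with localization and dominated convergence, therefore gives
\[
P^{\theta'}_\Delta f(x)-P^\theta_\Delta f(x)=\E\int_0^\Delta\big((L_{\theta'}-L_\theta)f'_{\Delta-s}\big)(X_s)\,ds .
\]
As $x$ and $\Delta$ are arbitrary, $f'_t\to f_t$ pointwise when $\theta'\to\theta$. By the $C^{2,1/2}$ bound, the convergence holds in $C^2_{\rm loc}(E)$. Dominated convergence now shows that $\theta\mapsto P_\Delta^\theta f(x)$, which is continuous on $\Theta$, is differentiable in the interior. With a dot for $\partial_{\theta_j}$,
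\begin{equation}\label{eq:duhamel}
\partial_{\theta_j}P^\theta_\Delta f(x)=\E\int_0^\Delta(\dot Lf_{\Delta-s})(X_s)\,ds,\qquad\dot L=\tfrac12\dot\nu:\nabla^2+\dot\mu\cdot\nabla .
\end{equation}

\paragraph{Step 2: integration by parts.}
Define
\[
h_s=\sigma^{-1}\big(\dot\mu-\tfrac12\dv\dot\nu-\tfrac12\dot\nu\,\nabla\log p_s(\cdot|x)\big)(X_s),\qquad J(t)=\int_{t/2}^t|h_s|^2ds .
\]
Assumption~\ref{A:scale}(c) gives $|h_s|\le\kappa\,(\rho^{-1}+|\sigma^\T\nabla\log p_s|)(X_s)$. By Assumption~\ref{A:clock}, Lemma~\ref{lem:grad}(b) and H\"older's inequality,
\begin{equation}\label{eq:J}
\|J(t)\|_k\le C_kK^2(1+tG),\qquad t\le1 .
\end{equation}
We claim that, for $\delta\in(0,\Delta)$,
\begin{equation}\label{eq:ibp}
\E\int_\delta^\Delta(\dot Lf_{\Delta-s})(X_s)\,ds=\E\int_\delta^\Delta(\sigma^\T\nabla f_{\Delta-s})(X_s)\cdot h_s\,ds .
\end{equation}
To rule out boundary terms we use cutoffs as in \citet{Gaffney}. Give $E$ the Riemannian metric $\rho^{-2}\nu^{-1}$. In each chart it is uniformly comparable to the Euclidean metric, so all closed balls of some fixed radius are compact. The metric is therefore complete, and by the Hopf--Rinow theorem all closed balls are compact. Let $\chi_l=\min\{1,(l+1-\operatorname{dist}(x,\cdot))_+\}$. This function is Lipschitz with compact support, it equals one on the ball of radius $l$, and $|\sigma^\T\nabla\chi_l|\le1/\rho$ almost everywhere.

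We have $\dot Lg=\frac12\dv(\dot\nu\nabla g)+(\dot\mu-\frac12\dv\dot\nu)\cdot\nabla g$. Integrating by parts against $\chi_lp_s$ gives \eqref{eq:ibp} with a factor $\chi_l(X_s)$ on both sides, and with the extra term $-\frac12\E\int_\delta^\Delta(\nabla\chi_l\cdot\dot\nu\nabla f_{\Delta-s})(X_s)\,ds$ on the right. The extra integrand is bounded by $C_f\kappa\rho^{-2}$ and vanishes on the ball of radius $l$. Let $l\to\infty$. Dominated convergence applies to all three terms, by \eqref{eq:apriori} and \eqref{eq:J}, and proves \eqref{eq:ibp}.

\paragraph{Step 3: a bound for test functions.}
Now let $0\le f\le1$ and $k\ge2$, and put $P=P^\theta_\Delta f(x)$. We show that
\begin{equation}\label{eq:restricted}
|\partial_{\theta_j}P^\theta_\Delta f(x)|\le C_k\,\Xi_j\,P^{1-1/k},
\end{equation}
where $\Xi_j=K\sqrt{\Delta G}$ for a component of $\alpha$ and $\Xi_j=K\sqrt{1+\Delta G}$ for a component of $\beta$. The constant does not depend on $f$.

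By \eqref{eq:apriori}, $f(X_\Delta)=P+\int_0^\Delta(\sigma^\T\nabla f_{\Delta-s})(X_s)\cdot dW_s$ in $L^2$. By It\^o's isometry, the right side of \eqref{eq:ibp} equals $\E[f(X_\Delta)\int_\delta^\Delta h_s\cdot dW_s]$. The H\"older and Burkholder--Davis--Gundy inequalities bound its absolute value by
\begin{equation}\label{eq:late}
C_k\,P^{1-1/k}\,\Big\|\int_\delta^\Delta|h_s|^2ds\Big\|_{k/2}^{1/2}.
\end{equation}
For a component of $\alpha$ we have $\dot\nu=0$ and $|h_s|\le(\kappa/\rho)(X_s)$. Letting $\delta\to0$ and using Assumption~\ref{A:clock} gives \eqref{eq:restricted}.

For a component of $\beta$, the bound \eqref{eq:J} is not summable over dyadic times near zero, so we split the time interval. Let $t_l=2^{-l}\Delta$, and let $l_0$ be the smallest $l\ge1$ with $t_lG\le1$. Since $t_lG>1$ for $1\le l<l_0$,
\[
\sum_{0\le l<l_0}(1+t_lG)\le1+4\Delta G .
\]
By \eqref{eq:J} and \eqref{eq:late} with $\delta=t_{l_0}$, the interval $[t_{l_0},\Delta]$ contributes at most $C_k\Xi_jP^{1-1/k}$ to \eqref{eq:duhamel}.

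For $s\le t_{l_0}\le\Delta/2$, use Lemma~\ref{lem:grad}(a) with $\eta=1/(2k)$. With $f^*=\sup_{s\le\Delta}f_{\Delta-s}(X_s)$, it gives
\[
|\sigma^\T\nabla f_{\Delta-s}|(X_s)\le C\big(\rho(X_s)^{-1}+\Delta^{-1/2}\big)(f^*)^{1-\eta}.
\]
The process $f_{\Delta-s}(X_s)$ is a martingale with values in $[0,1]$ and mean $P$. Let $k'=k/(k-1)$. Since $(1-\eta)k'>1$, Doob's inequality gives $\|(f^*)^{1-\eta}\|_{k'}\le C_kP^{1-1/k}$. Next, by the Cauchy--Schwarz inequality and \eqref{eq:J},
\[
\begin{aligned}
\Big\|\int_0^{t_{l_0}}\big(\rho(X_s)^{-1}+\Delta^{-1/2}\big)|h_s|\,ds\Big\|_k
&\le C\sum_{l\ge l_0}\|A_{t_l}+t_l/\Delta\|_k^{1/2}\,\|J(t_l)\|_k^{1/2}\\
&\le C_kK\sum_{l\ge l_0}(t_lG+t_l/\Delta)^{1/2}\le C_kK .
\end{aligned}
\]
By H\"older's inequality and \eqref{eq:ibp} with $\delta\to0$, the interval $[0,t_{l_0}]$ contributes at most $C_kKP^{1-1/k}$. This proves \eqref{eq:restricted}.

\paragraph{Step 4: from test functions to the density.}
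A test function with $|f|\le1$ is the difference of two test functions with values in $[0,2]$. So \eqref{eq:restricted} and the mean value theorem give
\begin{equation}\label{eq:L1}
\|p_t(\cdot|x;\theta')-p_t(\cdot|x;\theta)\|_{L^1}\le CF(x)^{1/2}|\theta'-\theta|,\qquad t\le1 .
\end{equation}
Write $p^\theta=p_t(y|x;\theta)$. The quotient $w=(p^{\theta'}-p^\theta)/|\theta'-\theta|$ solves
\[
(\partial_t-L_\theta^*)w=|\theta'-\theta|^{-1}(L_{\theta'}-L_\theta)^*p^{\theta'} .
\]
By (F2) applied to $p^{\theta'}$, the right side and all its derivatives are bounded on compact subsets of $(0,1]\times E$, uniformly in $\theta,\theta'$. By \eqref{eq:L1} and (F2), the same is true of $w$. In particular, $p^\theta$ is Lipschitz in $\theta$ at each $(t,y)$.

Let $\theta'$ tend to an interior point $\theta$ along a fixed direction. By Step~1, $w(\Delta,\cdot)$ converges in distributions, hence locally uniformly, and the limit is linear in the direction. Together with the Lipschitz property, this shows that $p_\Delta(y|x;\cdot)$ is differentiable. The derivative $\dot p$ is continuous in $y$, and $\int f\dot p\,dy=\partial_{\theta_j}P^\theta_\Delta f(x)$.

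For $\lambda>0$, the set $O=\{y:\dot p>\lambda p\}$ is open. Let test functions increase to $\mathbf 1_O$ in \eqref{eq:restricted}. We obtain
\[
\lambda\,\Pb(X_\Delta\in O)\le\int_O\dot p\,dy\le C_k\Xi_j\,\Pb(X_\Delta\in O)^{1-1/k},
\]
so $\Pb(X_\Delta\in O)\le(C_k\Xi_j/\lambda)^k$. The set $\{\dot p<-\lambda p\}$ is treated in the same way. As $k$ is arbitrary, the moment bounds follow.

Finally, the quotients $w(\Delta,\cdot)$ have integral zero. By the second-moment bound just proved, their $L^1$ mass outside a compact set $H\subset E$ is at most $CF(x)^{1/2}\sup_\theta P^\theta_\Delta\mathbf 1_{E\setminus H}(x)^{1/2}$. This is small for large $H$, by \eqref{eq:L1} and the compactness of $\Theta$. Hence $\int\dot p\,dy=0$. \qed

\section{Proof of Proposition~\ref{prop:limit}}

The limit is continuous in $(x,\theta)$, and the model is invariant under translations of the second block of coordinates. It therefore suffices to consider sequences $\Delta_l\to0$, $x_l\to x\in E$ and interior points $\theta_l\to\theta\in\Theta$. We omit the index $l$ from the rescaled objects, and write $\nu_*=\nu(x;\beta)$.

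Let $\bar p(\tau,z)$ be the density of $(X_{\Delta\tau}-x_l)/\eps$, for $\tau\in(0,1]$. Fix $j$, and let $\bar w$ be the $j$th component of $N_\Delta^{-1}\partial_\theta\bar p$. The rescaled generator is
\[
\bar L=\tfrac12\nu(x_l+\eps z;\beta_l):\nabla^2+\eps\mu(x_l+\eps z;\theta_l)\cdot\nabla .
\]
Let $\bar L'$ be the $j$th component of $N_\Delta^{-1}\partial_\theta\bar L$. The coefficients of these operators converge locally uniformly, with all derivatives. The limit of $\bar L$ is $L_*=\frac12\nu_*:\nabla^2$. The limit $L_*'$ of $\bar L'$ is $\dot\mu(x;\theta)\cdot\nabla$ for a component of $\alpha$, and $\frac12\dot\nu(x;\beta):\nabla^2$ for a component of $\beta$.

For $\varphi\in C_c^\infty([0,1]\times\R^m)$, $t\le1$ and large $l$, Dynkin's formula and its derivative in $\theta_j$ read
\begin{align}
\int\varphi(t,z)\bar p(t,z)\,dz&=\varphi(0,0)+\int_0^t\!\!\int(\partial_\tau\varphi+\bar L\varphi)\,\bar p\,dz\,d\tau,\label{eq:w1}\\
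\int\varphi(t,z)\bar w(t,z)\,dz&=\int_0^t\!\!\int\big[(\partial_\tau\varphi+\bar L\varphi)\,\bar w+(\bar L'\varphi)\,\bar p\big]\,dz\,d\tau .\label{eq:w2}
\end{align}
The differentiation is justified by \eqref{eq:L1} and the locally uniform convergence of difference quotients shown in Appendix~\ref{app:score}.

By Proposition~\ref{prop:score}, $\bar p(\tau,\cdot)$ and $\bar w(\tau,\cdot)$ are bounded in $L^1$, uniformly in $\tau$ and $l$. Apply (F2) first to $\bar p$ and then to $\bar w$. It shows that every subsequence has a further subsequence along which both converge locally uniformly on $(0,1]\times\R^m$. The limits $p_*$ and $w_*$ obey the same $L^1$ bounds, and they satisfy \eqref{eq:w1} and \eqref{eq:w2} with $L_*$ and $L_*'$.

By a cutoff in $z$, we may use in the limit equations the function $\varphi(\tau,\cdot)=f*\phi(\cdot;(t-\tau)\nu_*)$, where $f\in C_c^\infty(\R^m)$. It solves $\partial_\tau\varphi+L_*\varphi=0$. The first equation gives $p_*(t,\cdot)=\phi(\cdot;t\nu_*)$. Since $L_*'$ has constant coefficients, it commutes with convolution, and the second equation with $t=1$ gives
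\[
\int f\,w_*(1,\cdot)\,dz=\int(L_*'f)\,\phi(z;\nu_*)\,dz=\int f\,s^0_j(z;x,\theta)\,\phi(z;\nu_*)\,dz .
\]
Thus $\bar p_\Delta\to\phi$ and $\bar s_\Delta\to s^0$ locally uniformly in $z$, along the whole sequence. Scheff\'e's lemma gives $\bar p_\Delta\to\phi$ in $L^1$. Finally, Proposition~\ref{prop:score} with $k=2q$ gives
\[
\int_{|z|>R}|\bar s_\Delta|^q\,\bar p_\Delta\,dz\le CF(x_l)^{q/2}\Big(\int_{|z|>R}\bar p_\Delta\,dz\Big)^{1/2},
\]
which is uniformly small for large $R$. The convergence in $L^q$ follows. \qed

\section{Proofs of Theorem~\ref{thm:mle} and Corollary~\ref{cor:inf}}\label{app:mle}

From now on, probabilities refer to the data, $\Delta=\Delta_n$ and $F_i=F(X_{i-1})$. We first show that the transitions separate the parameters on the scale $D_n$. Put
\[
\mathsf H_n^2(x;\theta)=\int\big(p_\Delta(y|x;\theta)^{1/2}-p_\Delta(y|x;\theta_0)^{1/2}\big)^2dy .
\]

\begin{lemma}[Hellinger separation]\label{lem:hell}
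There are $c>0$ and $g_1,\dots,g_J\in C_c^\infty(E_1)$ with the following property. For large $n$, on the event
$\Omega_n=\{\max_j|n^{-1}\sum_ig_j(X_{i-1})-\pi(g_j)|\le c\}$,
\[
\sum_{i=1}^n\mathsf H_n^2(X_{i-1};\theta)\ge2c\,|D_n(\theta-\theta_0)|^2\qquad\text{for all }\theta\in\Theta .
\]
Moreover, $\Pb(\Omega_n)\to1$.
\end{lemma}

\begin{proof}
For $\theta\in\Theta$ and a unit vector $e=(e_\alpha,e_\beta)$, put $\theta_t=\theta_0+t(\theta-\theta_0)$ and define the continuous function
\[
\Psi(x;\theta,e)=\int\Big(\frac12\int_0^1e^\T s^0(z;x,\theta_t)\,\phi\big(z;\nu(x;\beta_t)\big)^{1/2}dt\Big)^2dz .
\]
For $\theta\ne\theta_0$, let $e_n(\theta)=D_n(\theta-\theta_0)/|D_n(\theta-\theta_0)|$. Integrate the derivative of $p_\Delta^{1/2}$ along $\theta_t$, which is interior for $t<1$, and use Proposition~\ref{prop:limit} with $q=2$. This gives
\begin{equation}\label{eq:hpsi}
\frac{n\,\mathsf H_n^2(x;\theta)}{|D_n(\theta-\theta_0)|^2}-\Psi(x;\theta,e_n(\theta))\to0,
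\end{equation}
uniformly in $\theta\ne\theta_0$ and locally uniformly in $x$.

Let $\mathcal K$ be the compact set of all limit points of sequences $(\vartheta_n,e_n(\vartheta_n))$ with $\vartheta_n\in\Theta\setminus\{\theta_0\}$. We claim that $\pi(\Psi(\cdot;\theta,e))>0$ for $(\theta,e)\in\mathcal K$.

If $\beta\ne\beta_0$, then $e=(0,(\beta-\beta_0)/|\beta-\beta_0|)$, because $\Delta_n\to0$. Hence $|\beta-\beta_0|^2\Psi$ is the squared Hellinger distance between $N(0,\nu(x;\beta))$ and $N(0,\nu(x;\beta_0))$, and Assumption~\ref{A:id}(a) applies. If $\beta=\beta_0$, then, since $s^0_\alpha$ is odd and $s^0_\beta$ is even in $z$,
\[
4\Psi=e_\beta^\T I_\beta(x;\theta_0)e_\beta+\Big|\sigma(x;\beta_0)^{-1}\int_0^1\partial_\alpha\mu(x;\theta_t)\,e_\alpha\,dt\Big|^2 .
\]
When $e_\beta\ne0$ or $\alpha=\alpha_0$, Assumption~\ref{A:id}(c) applies. Otherwise $e_\alpha=(\alpha-\alpha_0)/|\alpha-\alpha_0|$, the integral equals $(\mu(x;\alpha,\beta_0)-\mu(x;\theta_0))/|\alpha-\alpha_0|$, and Assumption~\ref{A:id}(b) applies. The claim follows.

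By monotone convergence and compactness, there are $c>0$ and $\chi\in C_c(E_1)$, with $0\le\chi\le1$, such that $\pi(\chi\Psi)\ge6c$ on a neighborhood of $\mathcal K$. For large $n$, this neighborhood contains $(\theta,e_n(\theta))$ for every $\theta\ne\theta_0$. The family $\{\chi\Psi(\cdot;\theta,e)\}$ is compact in the supremum norm. Choose $g_1,\dots,g_J\in C_c^\infty(E_1)$ such that each member is within $c$ of some $g_j$. On $\Omega_n$ we then have $n^{-1}\sum_i(\chi\Psi)(X_{i-1};\theta,e_n(\theta))\ge3c$. By \eqref{eq:hpsi} on the support of $\chi$, the stated bound holds for large $n$. Lemma~\ref{lem:erg}(a) gives $\Pb(\Omega_n)\to1$.
\end{proof}

\paragraph{A root of the likelihood ratio.}
Fix an integer $q\ge d+3$. For $u\in D_n(\Theta-\theta_0)$ and $\theta=\theta_0+D_n^{-1}u$, put
\[
\Lambda_i(u)=\frac{p_\Delta(X_i|X_{i-1};\theta)}{p_\Delta(X_i|X_{i-1};\theta_0)},\qquad
U_i(u)=q\big(\Lambda_i(u)^{1/q}-1\big),\qquad
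M_n=\sum_{i=1}^n\big(U_i-\E[U_i|\cF_{i-1}]\big).
\]
Each $U_i$ is Lipschitz in $u$, with $U_i(0)=0$ and $\nabla U_i=n^{-1/2}s_\Delta(X_i|X_{i-1};\theta)\Lambda_i^{1/q}$. Raising this to the power $q$ changes the measure from $\theta_0$ to $\theta$. So Proposition~\ref{prop:score} gives
\begin{equation}\label{eq:own}
\E\big[|\nabla U_i(u)|^q\,\big|\,\cF_{i-1}\big]=n^{-q/2}\int|s_\Delta|^qp_\Delta(y|X_{i-1};\theta)\,dy\le(CF_i/n)^{q/2}.
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:mle}(a).}
We have $\log\Lambda_i\le U_i$. By concavity, $\Lambda^{1/q}\le\frac2q\Lambda^{1/2}+1-\frac2q$, so
\[
\E[U_i|\cF_{i-1}]\le2\big(\E[\Lambda_i^{1/2}|\cF_{i-1}]-1\big)=-\mathsf H_n^2(X_{i-1};\theta).
\]
By Lemma~\ref{lem:hell}, on $\Omega_n$ and for all $\theta\in\Theta$,
\begin{equation}\label{eq:global}
\ell_n(\theta)-\ell_n(\theta_0)\le M_n(u)-2c|u|^2 .
\end{equation}
Apply Lemma~\ref{lem:max} and \eqref{eq:own} on the convex sets $\{u\in D_n(\Theta-\theta_0):|u|\le2^j\}$, $j\ge0$. Chebyshev's inequality on each dyadic shell gives, for $b,\lambda>0$,
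\[
\Pb\Big(\sup_u\{M_n(u)-c|u|^2\}>\lambda,\ \frac1n\sum_iF_i\le b\Big)\le Cb\Big(\frac1{\lambda^2}+\sum_{j\ge1}\frac{4^j}{(\lambda+c4^{j-1})^2}\Big).
\]
The right side does not depend on $n$ and tends to zero as $\lambda\to\infty$. Since $n^{-1}\sum_iF_i=O_\Pb(1)$ by Lemma~\ref{lem:erg}(a), part (a) follows from \eqref{eq:global}. \qed

\paragraph{Proof of Theorem~\ref{thm:mle}(b).}
All suprema and error terms here are over $|u|\le R$. For large $n$, the corresponding parameters are interior. We use the fact that a sum of nonnegative adapted terms tends to zero in probability if the sum of their conditional means does. By Lemma~\ref{lem:erg}(a,c),
\begin{equation}\label{eq:lyap}
\sum_i(F_i/n)^{j/2}\toP0\qquad\text{for every }j>2 .
\end{equation}

Let $s_i=s_\Delta(X_i|X_{i-1};\theta_0)$, which has conditional mean zero. Its conditional covariance is a function of $\xi_{(i-1)\Delta}$ that is bounded by $CF$. By Proposition~\ref{prop:limit}, this function converges locally uniformly to $I(\cdot;\theta_0)$. Lemma~\ref{lem:erg} gives $n^{-1}\sum_i\E[s_is_i^\T|\cF_{i-1}]\toP\Gamma$. Also $n^{-2}\sum_i\E[|s_i|^4|\cF_{i-1}]\toP0$, by Proposition~\ref{prop:score} and \eqref{eq:lyap}. It follows that $n^{-1}\sum_is_is_i^\T\toP\Gamma$. The martingale central limit theorem \citep[Cor.~3.1]{HH}, applied after a predictable truncation of $n^{-1}\sum F_i$, gives $S_n\toD N(0,\Gamma)$.

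Write $U_i(u)=n^{-1/2}(u^\T s_i+r_i(u))$. Given $X_{i-1}=x$, the conditional mean of $|\nabla r_i(u)|^q$ is
\[
\int\big|s_\Delta(y|x;\theta)\,p_\Delta(y|x;\theta)^{1/q}-s_\Delta(y|x;\theta_0)\,p_\Delta(y|x;\theta_0)^{1/q}\big|^q\,dy .
\]
By Proposition~\ref{prop:score} this is at most $CF(x)^{q/2}$. By Proposition~\ref{prop:limit} and $|\theta-\theta_0|\le R/\sqrt{n\Delta}\to0$, it tends to zero, uniformly in $u$ and locally uniformly in $x$. So it is at most $\delta_n(x)^{q/2}$, for functions $\delta_n\le CF$ that tend to zero locally uniformly. Lemma~\ref{lem:erg}(b) gives $n^{-1}\sum_i\delta_n(X_{i-1})\toP0$. Lemma~\ref{lem:max} then yields
\[
\sup_u\Big|n^{-1/2}\sum_i\big(r_i-\E[r_i|\cF_{i-1}]\big)\Big|\toP0,\qquad
\frac1n\sum_i\E\big[\sup_ur_i^2\,\big|\,\cF_{i-1}\big]\toP0 .
\]
Consequently,
\begin{equation}\label{eq:three}
M_n(u)=u^\T S_n+o_\Pb(1),\qquad\sum_iU_i^2=u^\T\Gamma u+o_\Pb(1),\qquad\sum_i\E[U_i^2|\cF_{i-1}]=u^\T\Gamma u+o_\Pb(1).
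\end{equation}

By Lemma~\ref{lem:max}, \eqref{eq:own} and \eqref{eq:lyap}, $\sum_i\E[\sup_u|U_i|^j|\cF_{i-1}]\toP0$ for $3\le j\le q$. Expand the identity $\E[(1+U_i/q)^q|\cF_{i-1}]=\E[\Lambda_i|\cF_{i-1}]=1$ by the binomial theorem, and sum over $i$. We obtain
\[
\sum_i\E[U_i|\cF_{i-1}]=-\frac{q-1}{2q}\,u^\T\Gamma u+o_\Pb(1).
\]
Moreover, $\sum_i\sup_u|U_i|^3\toP0$. A Taylor expansion of $\log\Lambda_i=q\log(1+U_i/q)$ and \eqref{eq:three} now give
\[
\sum_i\log\Lambda_i=\sum_iU_i-\frac1{2q}\sum_iU_i^2+o_\Pb(1)=u^\T S_n-\Big(\frac{q-1}{2q}+\frac1{2q}\Big)u^\T\Gamma u+o_\Pb(1),
\]
which is (b). \qed

\paragraph{Proof of Theorem~\ref{thm:mle}(c).}
Let $\hat u_n=D_n(\hat\theta_n-\theta_0)$ and $u_n^*=\Gamma^{-1}S_n$. Since $\ell_n(\hat\theta_n)\ge\ell_n(\theta_0)-o_\Pb(1)$, part (a) gives $\hat u_n=O_\Pb(1)$, and hence consistency. The point $\theta_0+D_n^{-1}u_n^*$ lies in $\Theta$ with probability tending to one. Comparing the values of $\ell_n$ at these two points by (b) gives $\frac12(\hat u_n-u_n^*)^\T\Gamma(\hat u_n-u_n^*)\le o_\Pb(1)$. \qed

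\paragraph{Proof of Corollary~\ref{cor:inf}.}
(a) The function $\sup_{|\theta-\theta_0|\le\delta}|I(x;\theta)-I(x;\theta_0)|$ is continuous in $x$, is bounded by $CF$, and decreases to zero with $\delta$. Apply Lemma~\ref{lem:erg}(a) to it and to $I(\cdot;\theta_0)$, and use consistency.

(b) By Theorem~\ref{thm:mle}(a), both suprema are attained at points with $u=O_\Pb(1)$. By Theorem~\ref{thm:mle}(b), the statistic equals $|\Pi^\perp_n\Gamma^{-1/2}S_n|^2+o_\Pb(1)$, where $\Pi^\perp_n$ is the orthogonal projection onto the complement of the subspace $\Gamma^{1/2}D_n(H-\theta_0)$. These projections are deterministic and have rank $r$. Along any subsequence on which they converge, the limit law is $\chi^2_r$.

(c) The unnormalized posterior density of $u$ is $\exp\{\ell_n(\theta)-\ell_n(\theta_0)\}$ times the prior density. By Theorem~\ref{thm:mle}(a), it is at most $O_\Pb(1)e^{-c|u|^2}$ on all of $\R^d$. By Theorem~\ref{thm:mle}(b), it differs by $o_\Pb(1)$, uniformly on compact sets, from a positive constant times $\exp(u^\T S_n-\frac12u^\T\Gamma u)$. So the difference tends to zero in $L^1((1+|u|^k)du)$, in probability. The integral of the Gaussian function is bounded away from zero, and normalizing gives the claim. \qed

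\section{Proof of Theorem~\ref{thm:mom}}

It suffices to show that every moment of $\hat u_n$ is bounded in $n$.

We first show that $\Pb(\Omega_n^c)=O(n^{-l})$ for every $l$. Let $g$ be one of the functions in Lemma~\ref{lem:hell}, and let $T=n\Delta$. Then
\[
\frac1n\sum_ig(X_{i-1})-\frac1T\int_0^Tg(\xi_t)\,dt=\frac1n\sum_i\frac1\Delta\int_{(i-1)\Delta}^{i\Delta}\big(g(X_{i-1})-g(\xi_t)\big)\,dt .
\]
The $i$th summand is $\cF_i$-measurable and bounded by $2\|g\|_\infty$. Its conditional mean is at most $\Delta\|L_{\theta_0}g\|_\infty$ in absolute value, which tends to zero. By Azuma's inequality, the difference exceeds $c/2$ in absolute value with probability exponentially small in $n$. By hypothesis, the time average is within $c/2$ of $\pi(g)$ outside an event of probability $O(T^{-k/2})$, for every $k$. Since $T$ grows polynomially, the claim follows.

Now take any integer $q\ge d+3$ in the definition of $M_n$. The event $\Omega_n$ does not depend on $q$. Burkholder's inequality and \eqref{eq:own} give $\E|\nabla M_n(u)|^q\le C\sup_t\E F(X_t)^{q/2}$ for almost every $u$. By \eqref{eq:morrey}, $\E\sup_{|u|\le R}|M_n(u)|^q\le CR^q$. On $\Omega_n$, \eqref{eq:global} gives $M_n(\hat u_n)\ge2c|\hat u_n|^2$. Hence
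\[
\Pb\big(\Omega_n\cap\{R\le|\hat u_n|<2R\}\big)\le CR^{-q},\qquad R\ge1 .
\]
Off $\Omega_n$ we use $|\hat u_n|\le C\sqrt n$. Thus $\sup_n\E|\hat u_n|^k<\infty$ for every $k<q$, and $q$ is arbitrary. \qed

\section{Proofs for Section~\ref{sec:models}}

\paragraph{Proof of Proposition~\ref{prop:crit}.}
In each case $L_\theta V\le CV$ for a Lyapunov function, with $V=\jb x$ in (b). So $\xi$ does not explode, and neither do the other coordinates, whose coefficients are functions of $\xi$.

(a) Take $\rho=cV^{-3N}$ with $c$ small. Since $|\sigma|+|\sigma^{-1}|\le CV^{N/2}$, a chart moves $x$ by at most $CcV(x)^{-5N/2}$. The function $V^{1-N}$ has a bounded gradient. Along each segment from $x$ in the chart, it therefore stays within a factor $2$ of its initial value. As the sublevel sets of $V$ are compact, the segment stays in $E$, and Assumption~\ref{A:scale}(a) holds. The derivatives of $\tilde\nu$ of orders one to three are at most $CcV^{2N-5N/2}\le Cc$, and $\tilde\nu(0)=\mathrm{Id}$. Similarly $\|\tilde\mu\|_{C^2}\le Cc$. This gives Assumption~\ref{A:scale}(b), and part (c) holds with $\kappa=CV^{2N}$.

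Each process $e^{-C_kt}V(X_t)^k$ is a nonnegative supermartingale, so $\Pb(\sup_{t\le1}V(X_t)\ge\lambda V(x))\le C_k'\lambda^{-k}$ for every $k$. Hence $\sup_{t\le1}V(X_t)/V(x)$ has bounded moments of all orders. Assumption~\ref{A:clock} holds with $G=V^{6N}$ and $K=V^{2N}$.

(b) Take $\rho$ constant and so small that $|\rho\sigma(x;\beta)|\le\jb x/2$. Then $\jb\cdot$ is comparable to $\jb x$ on the chart, and the chain rule gives Assumption~\ref{A:scale} with constant $\kappa$. Assumption~\ref{A:clock} holds with $G=K=1$.

(c) Apply It\^o's formula to $V$, up to the exit time $T$ from a large sublevel set. It gives $cA_{1\wedge T}\le V(x)+C+\mathcal M_{1\wedge T}$, where the martingale $\mathcal M$ has quadratic variation at most $CA$. By the Burkholder--Davis--Gundy inequality,
\[
\|A_{1\wedge T}\|_k\le C_k\big(V(x)+\|A_{1\wedge T}\|_k^{1/2}\big).
\]
The left side is finite, so $\|A_1\|_k\le C_kV(x)$ by monotone convergence. This proves $\|A_t\|_k\le C_ktV(x)/\rho(x)^2$ when $t\ge\rho(x)^2$.

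For smaller $t$, let $T'$ be the exit time from the chart at $x$. In the chart, with time unit $\rho(x)^2$, the coefficients are bounded. Hence $\Pb(T'\le t)\le C_k(t/\rho(x)^2)^{2k}$, and
\[
\|A_t\|_k\le C_0^2t\rho(x)^{-2}+\|A_1\|_{2k}\,\Pb(T'\le t)^{1/(2k)}\le C_ktV(x)/\rho(x)^2 .
\]
So Assumption~\ref{A:clock} holds with $G=V/\rho^2$ and $K=1$. \qed

\paragraph{Proof of Corollary~\ref{cor:models}.}
We use the Foster--Lyapunov criterion: if $L_{\theta_0}V^k\le C_k-c_kV^k$ for a Lyapunov function $V$ and some $c_k>0$, then $\pi$ exists and $\pi(V^k)<\infty$ \citep{MT}.

(a) The models of Theorem~1 of \citet{Nguyen} satisfy Proposition~\ref{prop:crit}(a) with $V=\jb x$, and his Assumption~3 gives $\pi$ moments of all orders. The models of his Theorem~6 satisfy Proposition~\ref{prop:crit}(b). In both cases his Assumption~4 implies our Assumption~\ref{A:id}.

For the last claim of the corollary, the normalized Euler score is $s^0(z_i;X_{i-1},\theta_0)$, where $z_i=(X_i-X_{i-1}-\Delta\mu(X_{i-1};\theta_0))/\sqrt\Delta$. By the Burkholder--Davis--Gundy and Gronwall inequalities, its conditional moments are bounded by polynomials in $\jb{X_{i-1}}$ in the first class, and by constants in the second. Together with Propositions~\ref{prop:score} and~\ref{prop:limit}, this shows that $\E[|s_i-s^0(z_i;X_{i-1},\theta_0)|^2\,|\,X_{i-1}=x]$ tends to zero locally uniformly and has a continuous $\pi$-integrable envelope. By Lemma~\ref{lem:erg}(b), the conditional variance of the difference of the two normalized martingales tends to zero in probability.

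(b) With $V=\jb x$ and $k\ge1$, we have $L_\theta V^k\le kV^{k-2}(x\cdot\mu+k\tr\nu)$. This is at most $C_kV^k$ for all $\theta$, and at most $C_k-c_kV^k$ at $\theta_0$. Proposition~\ref{prop:crit}(a) applies, and $\pi(F)<\infty$.

(c) Let $V=x+1/x$. As $x\to0$,
\[
L_\theta V^k/V^k=-ka/x+O(x^{2\gamma-2})\to-\infty,
\]
because $\gamma>\frac12$. As $x\to\infty$, the ratio tends to $-kb$, because $\gamma<1$. Both limits are uniform on the compact set $\Theta$, so $L_\theta V^k\le C_k-c_kV^k$. The other bounds in Proposition~\ref{prop:crit}(a) concern products of powers of $x$ and $\log x$, and hold for large $N$. By (F1), $\pi$ has a positive density. Assumption~\ref{A:id} then follows from the linear independence of $\{1,x\}$ and of $\{1,\log x\}$.

(d) Here $E_1=(0,\infty)$ and $\sigma=\sqrt\xi\,\Sigma(\beta)$, where $\Sigma$, $\Sigma^{-1}$ and $\partial_\beta\Sigma$ are bounded on $\Theta$. Take $\rho^2=c/(\xi+\xi^{-1})$ with $c$ small. Then $\rho\sqrt\xi\le\sqrt c\,\xi$, so the first coordinate $\xi'$ of a point in the chart lies in $[\xi/2,3\xi/2]$. The matrix $\tilde\nu=(\xi'/\xi)\,\mathrm{Id}$ is affine in $w$, and so is $\tilde\mu$, with $|\tilde\mu|\le C\rho(\xi^{-1/2}+\xi^{1/2})\le C$. The same bound controls $\rho|\sigma^{-1}\dot\mu|$ and $\rho|\sigma^{-1}\dv\dot\nu|$, and $\sigma^{-1}\dot\nu\sigma^{-\T}$ is bounded. So Assumption~\ref{A:scale} holds with constant $\kappa$.

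For $V=\xi-\log\xi$,
\[
L_\theta V=a+b-b\xi-\frac{a-s^2/2}{\xi},\qquad|\sigma^\T\nabla V|^2=\frac{s^2(\xi-1)^2}{\xi}.
\]
Since $b$ and $a-s^2/2$ are bounded away from zero on $\Theta$, Proposition~\ref{prop:crit}(c) applies. It gives $F=(\xi-\log\xi)(\xi+\xi^{-1})/c$. The invariant law is a gamma distribution with shape $2a/s^2>1$, so $\pi(F)<\infty$. Finally, the drift is linear in $\alpha$ with the linearly independent regressors $1$ and $\xi$. The map $(s,\varrho)\mapsto(s^2,s\varrho)$ is injective and has an invertible differential. These two facts give Assumption~\ref{A:id}. The CIR case is the same, with the second coordinate omitted. \qed

\begin{thebibliography}{99}\small
\bibitem[A\"it-Sahalia(2002)]{AS} A\"it-Sahalia, Y. (2002). Maximum likelihood estimation of discretely sampled diffusions: a closed-form approximation approach. \emph{Econometrica} 70.
\bibitem[Ben Alaya et al.(2020)]{BKT} Ben Alaya, M., Kebaier, A. and Tran, N.~K. (2020). Local asymptotic properties for Cox--Ingersoll--Ross process with discrete observations. \emph{Scand. J. Statist.} 47.
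\bibitem[Birg\'e and Massart(1993)]{BM} Birg\'e, L. and Massart, P. (1993). Rates of convergence for minimum contrast estimators. \emph{Probab. Theory Related Fields} 97.
\bibitem[Bogachev et al.(2016)]{BRS} Bogachev, V.~I., R\"ockner, M. and Shaposhnikov, S.~V. (2016). Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations. \emph{J. Funct. Anal.} 271.
\bibitem[Chang and Chen(2011)]{ChangChen} Chang, J. and Chen, S.~X. (2011). On the approximate maximum likelihood estimation for diffusion processes. \emph{Ann. Statist.} 39.
\bibitem[Cheng et al.(2024)]{CHM} Cheng, Y., Hufnagel, N. and Masuda, H. (2024). Estimation of ergodic square-root diffusion under high-frequency sampling. \emph{Econom. Stat.}; arXiv:2103.15457.
\bibitem[Fukasawa and Ogihara(2020)]{FO} Fukasawa, M. and Ogihara, T. (2020). Malliavin calculus techniques for local asymptotic mixed normality and their application to degenerate diffusions. arXiv:2005.14599.
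\bibitem[Gaffney(1954)]{Gaffney} Gaffney, M.~P. (1954). A special Stokes's theorem for complete Riemannian manifolds. \emph{Ann. of Math.} 60.
\bibitem[Gilbarg and Trudinger(2001)]{GT} Gilbarg, D. and Trudinger, N.~S. (2001). \emph{Elliptic Partial Differential Equations of Second Order}. Springer.
\bibitem[Gobet(2002)]{Gobet} Gobet, E. (2002). LAN property for ergodic diffusions with discrete observations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38.
\bibitem[Hall and Heyde(1980)]{HH} Hall, P. and Heyde, C.~C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\bibitem[Hamilton(1993)]{Hamilton} Hamilton, R.~S. (1993). A matrix Harnack estimate for the heat equation. \emph{Comm. Anal. Geom.} 1.
\bibitem[Ibragimov and Has'minskii(1981)]{IH} Ibragimov, I.~A. and Has'minskii, R.~Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.
\bibitem[Ichihara and Kunita(1974)]{IK} Ichihara, K. and Kunita, H. (1974). A classification of the second order degenerate elliptic operators and its probabilistic characterization. \emph{Z. Wahrsch. Verw. Gebiete} 30.
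\bibitem[Kessler(1997)]{Kessler} Kessler, M. (1997). Estimation of an ergodic diffusion from discrete observations. \emph{Scand. J. Statist.} 24.
\bibitem[Kulik and Scheutzow(2015)]{KS} Kulik, A. and Scheutzow, M. (2015). A coupling approach to Doob's theorem. \emph{Rend. Lincei Mat. Appl.} 26.
\bibitem[Le Cam and Yang(2000)]{LY} Le Cam, L. and Yang, G.~L. (2000). \emph{Asymptotics in Statistics}, 2nd ed. Springer.
\bibitem[Li(2013)]{Li} Li, C. (2013). Maximum-likelihood estimation for diffusion processes via closed-form density expansions. \emph{Ann. Statist.} 41.
\bibitem[Lieberman(1996)]{Lieberman} Lieberman, G.~M. (1996). \emph{Second Order Parabolic Differential Equations}. World Scientific.
\bibitem[Meyn and Tweedie(1993)]{MT} Meyn, S.~P. and Tweedie, R.~L. (1993). Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Adv. Appl. Probab.} 25.
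\bibitem[Nguyen(2026)]{Nguyen} Nguyen, D. (2026). Exact and approximate maximum likelihood estimation for multivariate diffusions under high-frequency sampling. arXiv:2611.22675.
\bibitem[Ning(2026)]{Ning} Ning, B. (2026). Local asymptotic normality for Cox--Ingersoll--Ross drift parameters under high-frequency sampling and the strict Feller condition. arXiv:2611.19479.
\bibitem[Ning and Shimizu(2026)]{NS} Ning, B. and Shimizu, Y. (2026). Local asymptotic normality for CKLS drift parameters under high-frequency sampling. arXiv:2612.12611.
\bibitem[Pinelis(1994)]{Pinelis} Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22.
\bibitem[Ren and Wang(2023)]{RW} Ren, P. and Wang, F.-Y. (2023). Entropy estimate between diffusion processes and application to McKean--Vlasov SDEs. Preprint.
\bibitem[S{\o}rensen(2024)]{Sorensen} S{\o}rensen, M. (2024). Efficient estimation for ergodic diffusion processes sampled at high frequency. Preprint, University of Copenhagen.
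\bibitem[Souplet and Zhang(2006)]{SZ} Souplet, P. and Zhang, Q.~S. (2006). Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds. \emph{Bull. London Math. Soc.} 38.
\bibitem[Uchida and Yoshida(2012)]{UY} Uchida, M. and Yoshida, N. (2012). Adaptive estimation of an ergodic diffusion process based on sampled data. \emph{Stochastic Process. Appl.} 122.
\bibitem[van de Geer(1993)]{vdG} van de Geer, S. (1993). Hellinger-consistency of certain nonparametric maximum likelihood estimators. \emph{Ann. Statist.} 21.
\bibitem[Wang(2018)]{Wang} Wang, S. (2018). The nonparametric LAN expansion for discretely observed diffusions. arXiv:1802.02009.
\bibitem[Yang et al.(2019)]{YCW} Yang, N., Chen, N. and Wan, X. (2019). A new delta expansion for multivariate diffusions via the It\^o--Taylor expansion. \emph{J. Econometrics} 209.
\bibitem[Yoshida(2011)]{Yoshida} Yoshida, N. (2011). Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations. \emph{Ann. Inst. Statist. Math.} 63.
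\end{thebibliography}

\end{document}
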